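\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\G{{\mathcal G}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Var{\operatorname{Var}}
\newcommand\emb{\operatorname{emb}}

\begin{document}
\title{The sharp threshold for packing\\ random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp threshold for two random $k$-uniform hypergraphs of order $n$ to have an edge-disjoint packing, for all pairs of densities. For equal densities it is $\sqrt{k!\log n/n^{k-1}}$, and this is also the threshold for packing a random hypergraph with itself. This answers two questions of Bollob\'as, Janson and Scott. When the numbers of edges are prescribed, the number of packings in the critical window is asymptotically Poisson, provided the densities stay below an explicit constant, which is best possible. We also find the optimal constant for packing a random graph with a fixed graph.
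\end{abstract}

\section{Introduction}

A \emph{packing} of two $k$-uniform hypergraphs $G_1$ and $G_2$ on $[n]$ is a permutation $\pi$ of $[n]$ such that $G_1$ and $\pi G_2$ have no edge in common. For graphs, Sauer and Spencer \cite{SS} showed that a packing exists whenever $2\Delta(G_1)\Delta(G_2)<n$, and Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Cat} conjectured that $(\Delta(G_1)+1)(\Delta(G_2)+1)\le n+1$ is enough.

Random hypergraphs can be packed at higher densities. Let $\G(n,k,p)$ be the binomial random $k$-uniform hypergraph, and let $\G(n,p)=\G(n,2,p)$. Bollob\'as, Janson and Scott \cite{BJS} proved that if $p,q\le1-\delta$, then independent $G_1\in\G(n,k,p)$ and $G_2\in\G(n,k,q)$ can be packed with high probability provided $pq\le\epsilon\log n/n^{k-1}$, for some small $\epsilon=\epsilon(k,\delta)>0$. They observed that this fails if $\epsilon$ is replaced by a constant larger than $k!$. They asked whether there is a sharp threshold when $p=q$, what its value is, and what happens when $G_1=G_2$. Packings of random graphs have since been used in the study of friends-and-strangers graphs \cite{BDGM}, but as far as we know these questions have remained open.

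Throughout the paper $k\ge2$ and $\epsilon\in(0,1)$ are fixed, $n\to\infty$, and
\[
N=\binom nk,\qquad L=L(p)=\log\frac1{1-p}.
\]
Our first result gives the constant, in a range containing that of \cite{BJS}.

\begin{theorem}\label{sharp}
Let $0<q\le p<1$ with $1-p=n^{-o(1)}$, and let $G_1\in\G(n,k,p)$ and $G_2\in\G(n,k,q)$ be independent. With high probability,
\begin{itemize}
\item $G_1$ and $G_2$ can be packed if $qL\le(1-\epsilon)k!\log n/n^{k-1}$;
\item $G_1$ and $G_2$ cannot be packed if $qL\ge(1+\epsilon)k!\log n/n^{k-1}$.
\end{itemize}
\end{theorem}

In particular, the threshold for $p=q$ is $\sqrt{k!\log n/n^{k-1}}$. The restriction on $p$ can be removed altogether, but the answer then involves the densest part of $G_2$. Write $\rho(H)$ for the maximum of $e(H[V])/|V|$ over nonempty vertex sets $V$.

\begin{theorem}\label{whole}
Let $0<q\le p<1$ with $qN\to\infty$, let $G_1\in\G(n,k,p)$ and $G_2\in\G(n,k,q)$ be independent, and put
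\[
L^*=\min\Big\{\frac{\log n}{\rho(G_2)},\ \log\frac1q\Big\}.
\]
With high probability, both of the following implications hold:
\begin{itemize}
\item if $L\le(1-\epsilon)L^*$, then $G_1$ and $G_2$ can be packed;
\item if $L\ge(1+\epsilon)L^*$, then $G_1$ and $G_2$ cannot be packed.
\end{itemize}
\end{theorem}

If $qN/n\to\infty$, then $\rho(G_2)\sim qN/n$ with high probability. For graphs of constant average degree, the limit of $\rho(G_2)$ was found by Anantharam and Salez \cite{AS}.

Unless one of the hypergraphs is very dense, we can describe the transition exactly. Let $p_k$ be the root in $(0,1)$ of $L(p)=kp$, so that $p_2\approx0.797$ and $p_3\approx0.940$.

\begin{theorem}\label{poisson}
Fix $\delta>0$. Let $G_1$ and $G_2$ be independent, uniformly random $k$-uniform hypergraphs on $[n]$ with $a$ and $b$ edges, where $b\le a$. Let $Z$ be the number of packings, and let $\mu=\E Z=n!\binom{N-a}b/\binom Nb$.
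\begin{itemize}
\item If $a/N\le p_k-\delta$, then $\P[Z>0]=1-e^{-\mu}+o(1)$. If moreover $\mu\to\mu_0\in(0,\infty)$, then $Z$ converges in distribution to $\Po(\mu_0)$.
\item If $p_k+\delta\le a/N\le1-\delta$ and $\mu=O(1)$, then $\P[Z>0]=o(1)$.
\end{itemize}
\end{theorem}

The critical window in the binomial model follows from this (see Corollary \ref{window}). Next, taking the two hypergraphs to be identical does not move the threshold.

\begin{theorem}\label{self}
Let $G\in\G(n,k,p)$. With high probability, $G$ can be packed with itself if $p\le(1-\epsilon)\sqrt{k!\log n/n^{k-1}}$, and cannot be if $p\ge(1+\epsilon)\sqrt{k!\log n/n^{k-1}}$.
\end{theorem}

For graphs, it is also shown in \cite{BJS} that one of the two graphs may be fixed, again with a small unspecified constant. We obtain the optimal constant, although our failure probability is only $o(1)$, while theirs is $O(n^{-K})$.

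\begin{theorem}\label{fixed}
Fix $\gamma>0$, and let $\Delta$ be an integer with $1\le\Delta\le n^{1-\gamma}$. Let $H$ be a graph of order $n$ with maximal degree at most $\Delta$. If
\[
(\Delta+1)L\le(2-\epsilon)\log(n/\Delta),
\]
then with high probability $H$ can be packed with $G\in\G(n,p)$. For every such $\Delta$, this fails for some $H$ if $(\Delta+1)L\ge(2+\epsilon)\log(n/\Delta)$.
\end{theorem}

The extremal graphs are disjoint unions of cliques. For these, Theorem \ref{fixed} is an equitable version of the upper bounds of Bollob\'as \cite{Bol} and \L uczak \cite{Luc} on the chromatic number; Krivelevich and Patk\'os \cite{KP} proved such a version for $n^{-1/5+\epsilon}\le p\le0.99$.

Two other lines of work are close to ours. First, packing $H$ with $\G(n,k,p)$ is the same as embedding $H$ in $\G(n,k,1-p)$. Riordan's theorem on spanning subgraphs \cite{Rio}, extended to hypergraphs by Parczyk and Person \cite{PP}, and the spread theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} give the right constant in parts of the range where $H$ has degrees $n^{o(1)}$, and we use ideas from both. However, the first needs $\Delta(H)=o(n^{1/4})$ and the second loses a logarithmic factor in $1-p$, so neither applies when $p=q$. Second, Wu, Xu and Yu \cite{WXY} computed the second moment of the likelihood ratio for correlated random graphs by means of edge orbits. They did not consider packing, but their calculation can be adapted to give Theorem \ref{sharp} for $k=2$ and $p=o(1)$. Our proof of Theorem \ref{self} is in the same spirit.

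We prove Theorem \ref{poisson} in Section \ref{uniform} and Theorem \ref{fixed} in Section \ref{fixedsec}. These two sections are combined in Section \ref{randomsec} to give Theorems \ref{sharp} and \ref{whole}. Theorem \ref{self} is proved in Section \ref{selfsec}, and Section \ref{conclusion} lists some open problems.

\section{Packing with prescribed numbers of edges}\label{uniform}

We begin with some notation and two simple estimates. We identify a hypergraph with its edge set, which is a subset of $\Omega=\binom{[n]}k$. We write $(x)_j=x(x-1)\cdots(x-j+1)$, and $C$ denotes constants that may vary from place to place. For the inequalities of Chernoff and Janson, see \cite[Chapter 2]{JLR}.

In this section we use the notation of Theorem \ref{poisson}, and put $p=a/N$ and $q=b/N$. The distribution of $Z$ is symmetric in $a$ and $b$. If $a+b\le N$, then
\begin{equation}\label{mu}
\log\frac{n!}\mu=\sum_{i=0}^{b-1}L\Big(\frac a{N-i}\Big)\ge bL\ge q^2N.
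\end{equation}
If $p$ is bounded away from $1$ and $q=o(1)$, the sum is $(1+o(1))bL$. So if $p$ is bounded away from $1$ and $\mu=\Theta(1)$, then
\begin{equation}\label{crit}
q\le n^{-1/2+o(1)},\qquad bL=(1+o(1))n\log n,\qquad pb=\Theta(n\log n).
\end{equation}

Let $f(\sigma)$ be the number of $k$-sets fixed by a permutation $\sigma$ of $[n]$. A fixed $k$-set containing $v$ also contains $\sigma(v)$. Hence, if $\sigma$ has $xn$ fixed points,
\begin{equation}\label{fix}
f(\sigma)\le\binom{xn}k+(1-x)n\binom{n-2}{k-2}\le\Big(x^k+\frac{k^2(1-x)}n\Big)N.
\end{equation}

The key to Theorem \ref{poisson} is an exact formula for the correlation between two packings. Let $F_j(\sigma)$ be the number of $\sigma$-invariant $j$-subsets of $\Omega$, and put
\[
\lambda_j=\frac{(a)_j(b)_j}{(N-a)_j(N-b)_j}\quad(0\le j\le b),\qquad\lambda_{b+1}=0.
\]

\begin{lemma}\label{exact}
If $b\le a$ and $a+b\le N$, then for every permutation $\sigma$,
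\[
\Psi(\sigma):=\frac{\P[G_1\cap(G_2\cup\sigma G_2)=\emptyset]}{\P[G_1\cap G_2=\emptyset]^2}=\sum_{j=0}^b(\lambda_j-\lambda_{j+1})F_j(\sigma).
\]
\end{lemma}

\begin{proof}
Consider the following Markov chain on the $b$-subsets of $\Omega$. From $B$, choose a uniform $a$-set $A$ disjoint from $B$, and then move to a uniform $b$-set $B'$ disjoint from $A$. The transition probability $M(B,B')$ is the number of $a$-sets disjoint from $B\cup B'$, divided by $\binom{N-b}a\binom{N-a}b$. Thus $\Psi(\sigma)=\sum_BM(B,\sigma B)$.

We use a standard fact (see \cite{Jam}). As $b\le N/2$, the space of functions on the $b$-subsets of $\Omega$ is a direct sum of non-isomorphic irreducible representations $V_0,\dots,V_b$ of the symmetric group on $\Omega$. The character of $V_j$ is $F_j-F_{j-1}$, where $F_{-1}=0$, and $V_j$ contains the function
\[
h(B)=\prod_{i=1}^j\big(\mathbf 1[x_i\in B]-\mathbf 1[y_i\in B]\big)
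\]
for any distinct $x_1,y_1,\dots,x_j,y_j\in\Omega$. Since $M$ commutes with the group, it acts on $V_j$ as a scalar. Now
\[
\E[h(B')\mid A]=(-1)^j\frac{(b)_j}{(N-a)_j}\,h(A).
\]
Indeed, both sides vanish unless $A$ contains exactly one element of each pair $\{x_i,y_i\}$. In that case $h(B')=(-1)^jh(A)$ if $B'$ contains the other $j$ elements, and $h(B')=0$ otherwise. The same argument applies to the step from $B$ to $A$, so the scalar is $\lambda_j$. Taking the trace gives $\Psi(\sigma)=\sum_j\lambda_j(F_j(\sigma)-F_{j-1}(\sigma))$, and we sum by parts.
\end{proof}

This lets us compute the second moment inside the critical window.

\begin{lemma}\label{second}
If $a,b\le(p_k-\delta)N$ and $\mu=\Theta(1)$, then $\E[Z(Z-1)]=\mu^2+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $b\le a$. We have
\[
\E[Z(Z-1)]=\frac{\mu^2}{n!}\sum_{\sigma\ne\mathrm{id}}\Psi(\sigma).
\]
By \eqref{crit}, $\lambda_{j+1}/\lambda_j=O(pq)=O(\log n/n^{k-1})$. So $1-o(1)\le\Psi(\sigma)\le\sum_j\lambda_jF_j(\sigma)$, and it is enough to prove that
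\begin{equation}\label{goal}
\frac1{n!}\sum_{\sigma\ne\mathrm{id}}\sum_{j=1}^b\lambda_jF_j(\sigma)=o(1).
\end{equation}

Let $j_0=n/\log^2n$. By Burnside's lemma, the average of $F_j(\sigma)$ over all $\sigma$ is the number of isomorphism classes of hypergraphs with $j$ edges. These have at most $kj$ non-isolated vertices, so there are at most $\binom{\binom{kj}k}j\le(Cj^{k-1})^j$ classes. The terms with $j\le j_0$ therefore contribute at most $\sum_{j\ge1}(C/\log n)^j=o(1)$ to \eqref{goal}.

The function $L(p)/p$ is increasing, and equals $k$ at $p_k$. So we can fix constants $\ell\in(1,k)$ and $c>0$ with $L/p\le\ell-c$. Suppose that $\sigma$ has $xn$ fixed points, and let $y=\max\{x,\log^{-4}n\}$. We claim that, for large $n$,
\begin{equation}\label{Fj}
F_j(\sigma)\le\binom Njy^{\ell j}\qquad(1\le j\le b).
\end{equation}
Put $\phi=y^k+2k^2(1-y)/n$ and $t=2j/(\phi N)$, noting that $t\le2q/\phi\le1$. By \eqref{fix}, $f(\sigma)\le\phi N$, and so
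\[
\binom{f(\sigma)}{j-i}\le\phi^{j-i}\binom N{j-i}\le\phi^jt^i\binom Nj .
\]
An invariant $j$-set consists of $j-i$ fixed elements of $\Omega$, together with some nontrivial orbits $O$ of total size $i$. There are at most $k(1-x)N/2\le k(1-y)N$ nontrivial orbits. Hence
\[
F_j(\sigma)\le\binom Nj\phi^j\prod_O(1+t^{|O|})\le\binom Nj\Big(\phi\,e^{4kq(1-y)/\phi^2}\Big)^j.
\]
Since $\phi\ge y^k\ge\log^{-4k}n$, the expression in brackets is $y^ke^{o(1)(1-y)}$, which is at most $y^\ell$. This proves \eqref{Fj}.

Now let $t_j=\lambda_j\binom Nj$ and $\Phi(z)=\sum_{j=0}^bt_jz^j$. For $j<b$,
\[
\frac{(j+1)t_{j+1}}{t_j}=\frac{(b-j)(a-j)(N-j)}{(N-a-j)(N-b-j)}.
\]
So there is $r=(1+o(1))p/(1-p)$ such that, for $0\le j\le b$,
\begin{equation}\label{ratio}
\frac{(b-j)(a-j)}{N-a}\le\frac{(j+1)t_{j+1}}{t_j}\le(b-j)r.
\end{equation}
In particular, $t_j\le\binom bjr^j$. Fix $\eta>0$ with $\ell(1-\eta)^{\ell-1}>\ell-c$. We bound the terms of \eqref{goal} with $j>j_0$ by using \eqref{Fj} in three ranges of $x$.

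\emph{The range $x\le\log^{-4}n$.} As $br=O(n\log n)$, these terms contribute at most
\[
\sum_{j>j_0}\Big(\frac{ebr}{j\log^4n}\Big)^j\le\sum_{j>j_0}\Big(\frac C{\log n}\Big)^j=o(1).
\]

\emph{The range $\log^{-4}n<x\le1-\eta$.} The function $(e^{xL}-1)/x^{\ell-c}$ is non-increasing on $(0,1]$, because $xL/(1-e^{-xL})\le L/p\le\ell-c$. Its value at $x=1$ is $p/(1-p)$. Hence
\[
rx^\ell\le(1+o(1))x^c(e^{xL}-1)\le(1-c')(e^{xL}-1)
\]
for some constant $c'>0$, and so
\[
\log(1+rx^\ell)\le xL-c'(1-e^{-xL})\le(1-c'/k)xL.
\]
By \eqref{crit}, it follows that
\[
\Phi(x^\ell)\le(1+rx^\ell)^b\le\exp\big((1-c'/k+o(1))xn\log n\big).
\]
The proportion of permutations with $xn$ fixed points is at most $1/(xn)!=\exp(-(1-o(1))xn\log n)$. Summing over the at most $n$ values of $x$ gives $o(1)$.

\emph{The range $x>1-\eta$.} For $z\in(0,1]$, let $J$ take the value $j$ with probability $t_jz^j/\Phi(z)$, and let $m=\E J=z\Phi'(z)/\Phi(z)$. By \eqref{ratio} and Jensen's inequality,
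\[
m\ge z\,\frac{\E[(b-J)(a-J)]}{N-a}\ge z\,\frac{(b-m)(a-m)}{N-a}.
\]
If $m\le pb$, the right side is at least $z(1-q)pb$. So $m\ge z(1-q)pb$ in all cases, and integration gives
\[
\Phi(z)\le\Phi(1)e^{-(1-q)pb(1-z)}.
\]
Also $\Phi(1)\le2\Psi(\mathrm{id})=2\,n!/\mu$. Suppose that $\sigma$ moves $s=(1-x)n\ge2$ points. Then $1-x^\ell\ge\ell(1-\eta)^{\ell-1}s/n$, while $pb\ge(1-o(1))n\log n/(\ell-c)$. By the choice of $\eta$, we have $\Phi(x^\ell)\le\Phi(1)n^{-(1+c'')s}$ for some constant $c''>0$. At most $n^s$ permutations move $s$ points, so this range contributes at most $(2/\mu)\sum_{s\ge2}n^{-c''s}=o(1)$.
\end{proof}

To obtain the Poisson law, we apply Lemma \ref{second} at two nearby densities.

\begin{proof}[Proof of Theorem \ref{poisson}]
Suppose first that $p\le p_k-\delta$, where we may assume that $\delta<1/2$, and that $\mu\to\mu_0\in(0,\infty)$. Fix $K>0$ and let $s=\lfloor K(N-a)/b\rfloor$. By \eqref{crit}, $s\to\infty$ and $s=o(a)$. We generate $G_1$ by adding $s$ random new edges to a uniform hypergraph $G_1'$ with $a-s$ edges. If $u=O(b)$, the new edges miss a given $u$-subset of $\Omega\setminus G_1'$ with probability
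\begin{equation}\label{miss}
\prod_{i=0}^{s-1}\Big(1-\frac u{N-a+s-i}\Big)=e^{-Ku/b}+o(1).
\end{equation}
Let $Z'$ be the number of packings of $G_1'$ and $G_2$. By \eqref{miss}, $\E Z'\to e^K\mu_0$, so Lemma \ref{second} applies to both $Z$ and $Z'$. Summing over ordered pairs of distinct packings $\pi,\pi'$ of $G_1'$ and $G_2$, and using \eqref{miss} again, we get
\[
\E\sum_{\pi,\pi'}\Big(e^{K|\pi G_2\cap\pi'G_2|/b}-1\Big)=e^{2K}\E[Z(Z-1)]-\E[Z'(Z'-1)]+o(1)=o(1).
\]
Thus with high probability all these intersections have size $o(b)$. In that case, for each fixed $i$, any $i$ of the packings survive the addition of the new edges with probability $e^{-Ki}+o(1)$. Since $Z'$ is bounded in probability, inclusion--exclusion shows that the law of $Z$ is within $o(1)$ of the mixture $\Bi(Z',e^{-K})$ in total variation.

The distance between $\Bi(m,\theta)$ and $\Po(\mu_0)$ is at most $m\theta^2+|m\theta-\mu_0|$, and $\Var Z'=e^K\mu_0+o(1)$. So the law of $Z$ is within $\mu_0e^{-K}+(\mu_0e^{-K})^{1/2}+o(1)$ of $\Po(\mu_0)$. As $K$ is arbitrary, $Z$ converges to $\Po(\mu_0)$.

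By passing to subsequences, the formula for $\P[Z>0]$ now reduces to the cases $\mu\to0$, which is trivial, and $\mu\to\infty$. In the latter case, fix a large $K$, and repeatedly increase the smaller of $a,b$ by one until $\mu\le K$. By \eqref{mu}, the smaller parameter remains $o(N)$. So the larger remains at most $(p_k-\delta)N$, and each step multiplies $\mu$ by at least $(1-p_k)/2$. Adding edges can only destroy packings, so originally $\P[Z>0]\ge1-e^{-K(1-p_k)/2}-o(1)$. Again $K$ is arbitrary, and the first part follows.

Now suppose that $p_k+\delta\le p\le1-\delta$. We may assume that $\mu=\Theta(1)$. Let $\P^*$ denote probability conditioned on $G_1\cap G_2=\emptyset$. By symmetry, $\P[Z>0]=\mu\,\E^*[1/Z]$, so it is enough to show that $Z\to\infty$ in $\P^*$-probability. Under $\P^*$, the hypergraph $G_2$ is uniform and $G_1$ is a uniform $a$-subset of $\Omega\setminus G_2$. The number $\alpha=1-kp/L$ is bounded below by a positive constant, and $G_2$ has average degree $d=(1+o(1))k\log n/L$.

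Call a vertex \emph{low} if its degree is at most $(1-p)d$. We can couple $G_2$ so that with high probability it lies in $\G(n,k,q+q/\log n)$. In this binomial model a vertex is low with probability at least
\[
e^{-d(p-(1-p)L)-o(d)}=n^{\alpha-1+k(1-p)-o(1)}.
\]
Two given vertices lie in a common edge with probability $o(1)$, so they are both low with probability at most $1+o(1)$ times the product of the individual probabilities. By Chebyshev's inequality, with high probability $G_2$ has at least $n^{\alpha+k(1-p)-o(1)}$ low vertices. Its maximal degree is $O(\log n)$ with high probability, so it has a set $U$ of $n^{\alpha+k(1-p)-o(1)}$ low vertices at pairwise distance at least $3$.

Condition on such a $G_2$. For distinct $u,v\in U$, the transposition $\tau$ of $u$ and $v$ is a packing if $G_1$ misses $D_{uv}=\tau G_2\setminus G_2$. Since $|D_{uv}|\le2(1-p)d$, this has probability at least $n^{-2k(1-p)-o(1)}$. Each member of $D_{uv}$ consists of one of $u,v$ and $k-1$ neighbours of the other, so it determines $\{u,v\}$. Thus the sets $D_{uv}$ are disjoint, and the events are pairwise negatively correlated. The expected number that occur is at least $n^{2\alpha-o(1)}$, and Chebyshev's inequality completes the proof.
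\end{proof}

We record what this says about the binomial model when $p=q$.

\begin{corollary}\label{window}
Let $G_1,G_2\in\G(n,k,p)$ be independent, and fix a real number $x$. The probability that $G_1$ and $G_2$ can be packed tends to
\begin{itemize}
\item $1-\exp(-e^{-x})$, if $k\ge4$ and $p^2N=\log n!+x$;
\item $\P[\mathcal N(0,1)>x]$, if $k\in\{2,3\}$ and $(p^2+p^3)N=\log n!+x\sqrt{2p^3N}$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition on the numbers of edges $a,b\sim\Bi(N,p)$. With high probability, \eqref{mu} gives
\[
\log\frac{n!}\mu=\frac{ab}N+\frac{ab(a+b)}{2N^2}+O(p^4N+p^2).
\]
As $p^5N\to0$, this equals $(p^2+p^3)N+\xi_n\sqrt{2p^3N}+o(1)$, where $\xi_n$ converges in distribution to $\mathcal N(0,1)$. Now $p^3N\to0$ for $k\ge4$, and $p^3N\to\infty$ for $k\le3$. The result follows from Theorem \ref{poisson}.
\end{proof}

\section{Packing a fixed graph}\label{fixedsec}

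In this section we prove Theorem \ref{fixed}, together with a statement about hypergraphs that covers the densities missed by Theorem \ref{poisson}. A random set $T\subset\Omega$ is \emph{$\kappa$-spread} if $\P[A\subset T]\le\kappa^{-|A|}$ for all $A\subset\Omega$. We need the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} in the following form.

\begin{theorem}\label{spread}
If $T$ is $\kappa$-spread and $\theta\kappa/\log N\to\infty$, then with high probability $\G(n,k,\theta)$ contains a set in the support of $T$.
\end{theorem}

(It is shown in \cite{FKNP} that density $C(\log N)/\kappa$ gives probability at least $1/2$; one then takes a union of independent samples.)

Let $H$ be a hypergraph on $[n]$ with maximal degree at most $\Delta$, let $R=n/\Delta$, and let $S$ be a uniformly random copy of $H$ on $[n]$. We regard a set $A\subset\Omega$ as a hypergraph without isolated vertices. We write $v(A)$ for its order, and $\emb(A)$ for the number of its embeddings in $H$. Since $(n)_v\ge n^ve^{-v^2/n}$, if $A$ has components $A_1,A_2,\dots$ then
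\begin{equation}\label{prob}
\P[A\subset S]=\frac{\emb(A)}{(n)_{v(A)}}\le e^{v(A)^2/n}\prod_i\frac{\emb(A_i)}{n^{v(A_i)}}.
\end{equation}
Embedding one vertex at a time, we see that a connected $A$ satisfies
\begin{equation}\label{embed}
\emb(A)/n^{v(A)}\le(k/R)^{v(A)-1}.
\end{equation}
In particular, for $k=2$ and any $A$,
\begin{equation}\label{graphprob}
\P[A\subset S]\le\prod_i(15/R)^{v(A_i)-1}.
\end{equation}
Finally, in a graph of maximal degree $D$, each vertex lies in at most $(eD)^{i-1}$ connected sets of $i$ vertices. Applying this to the line graph shows that $H$ has at most $n(ek\Delta)^i$ connected sets of $i$ edges.

The next proof has two rounds, as in \cite{KNP}. In the first we find a copy of $H$ that meets the random hypergraph in a very sparse set. For this we use the planting argument of \cite{AC,MNSZ}, and an expansion into components as in \cite{Rio}. In the second round we delete a few random edges.

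\begin{proposition}\label{prop}
Fix $\gamma>0$. Let $H$, $\Delta$ and $R$ be as above, and suppose that
\begin{itemize}
\item $1\le\Delta\le n^{1-\gamma}$, and $\Delta\le n^{1/4}$ if $k\ge3$;
\item $L=O(\sqrt{\log n})$ and $\Delta L\le n^{o(1)}$;
\item $\rho(H)L\le(1-\epsilon)\log R$.
\end{itemize}
Then with high probability $H$ can be packed with $G\in\G(n,k,p)$.
\end{proposition}

\begin{proof}
Let $\theta=\exp(-\log^{2/3}n)$, and let $W\in\G(n,k,\theta)$ be independent of $G$. Replacing $p$ by $p/(1-\theta)$ multiplies $L$ by $1+o(1)$. So it is enough to show that, under the stated hypotheses, $H$ can be packed with $G\setminus W$. Put $m=|H|$ and $q=m/N=O(1/R)$. We may assume that $m,p>0$.

Take $S$ independent of $G$, and let $G'=G\setminus S$. Given $G'$, sample $S'$ from the conditional law of $S$, independently of everything else. Then $S'$ is a copy of $H$ disjoint from $G'$, so
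\[
T:=S'\cap G\subset S\cap S'.
\]
Given $S$, $G'$ and $S'$, the set $T$ contains each element of $S\cap S'$ independently with probability $p$. Let $w=\max\{2,\Delta R^{-1/2}\}$, and let $\mathcal B$ be the family of sets $A\subset\Omega$ having a component of order greater than $w$. We first show that
\begin{equation}\label{round}
\P[T\in\mathcal B]=o(1).
\end{equation}

Let $\Q$ be the law of $\G(n,k,\tilde p)$, where $\tilde p=p(1-q)$. Let $\Lambda_S$ be the density, with respect to $\Q$, of the law of $G'$ given $S$, and let $\Lambda$ be the average of $\Lambda_S$ over $S$. Then $(S,S',G')$ has density $\Lambda_S\Lambda_{S'}/\Lambda$ with respect to the measure under which $S,S'$ are uniform, $G'$ has law $\Q$, and all three are independent. Also $\P[\Lambda(G')<\eta]\le\eta$ for all $\eta>0$. Hence, with $h(S,S')=\P[T\in\mathcal B\mid S,S']$,
\begin{equation}\label{plant}
\P[T\in\mathcal B]\le\eta+\eta^{-1}\,\E_0\big[h(S,S')\,\E_\Q[\Lambda_S\Lambda_{S'}]\big],
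\end{equation}
where $\E_0$ denotes the average over independent $S$ and $S'$.

Let $X=|S\cap S'|$ and $u=pq/(1-\tilde p)$. The expectation $\E_\Q[\Lambda_S\Lambda_{S'}]$ is a product over the elements of $\Omega$. Those in both, one and neither of $S,S'$ contribute $e^L(1-u)$, $1-u$ and $1+uq/(1-q)$, respectively. There are at most $(1-q)N$ of the last kind, so
\[
\E_\Q[\Lambda_S\Lambda_{S'}]\le e^{LX-u(2m-X)+um}=e^{(L+u)X-um}.
\]
Put $\beta=e^{L+u}-1$. Since $\mathcal B$ is increasing, $h$ can only increase if we raise the probability of keeping an element of $S\cap S'$ from $p$ to $\beta/(1+\beta)$. Thus
\[
h(S,S')\le e^{-(L+u)X}\sum_{A\subset S\cap S',\,A\in\mathcal B}\beta^{|A|}.
\]
By \eqref{plant} and symmetry, \eqref{round} will follow if
\[
\Sigma:=e^{-um}\sum_{A\subset H,\,A\in\mathcal B}\beta^{|A|}\,\P[A\subset S]=o(1).
\]
Note that $e^L=n^{o(1)}$, and that $u\le pqe^L\le Lqe^L$. It follows that
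\[
u=o(L),\qquad\Delta\beta\le n^{o(1)},\qquad\beta q=u\big(1+O(qe^L)\big).
\]

Let $\omega_v$ be the sum of $\beta^{|A|}\emb(A)/n^v$ over all connected $A\subset H$ of order $v$. If $k\ge3$, then $\omega_2=0$. If $k=2$, then $\omega_2=2\beta m^2/n^2\le\beta qm$. So in both cases
\begin{equation}\label{omega2}
\omega_2\le\Delta n^{o(1)},\qquad\omega_2-um\le\Delta R^{-1}n^{o(1)}.
\end{equation}
A connected $A$ of order $v$ has a connected spanning subhypergraph with $i<v$ edges, and its vertex set spans at most $\min\{v^k,\rho(H)v\}$ edges of $H$. By \eqref{embed},
\[
\omega_v\le\Big(\frac kR\Big)^{v-1}\sum_{i<v}n(ek\Delta\beta)^i\,e^{(L+u)\min\{v^k,\rho(H)v\}}.
\]
For $3\le v\le12/(\epsilon\gamma)$, this is at most $n^{1+o(1)}R^{-2}=\Delta R^{-1}n^{o(1)}$. For larger $v$, it is at most $n^2R^{-\epsilon v/2}$. Therefore, with $z=\log n$,
\begin{equation}\label{omega3}
\sum_{v\ge3}\omega_v(e^2z)^v\le\Delta R^{-1}n^{o(1)}.
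\end{equation}

Suppose that $A\in\mathcal B$ has $i$ components of order $2$, and $t$ vertices in its other components. Then $t>w$ and $v(A)^2/n\le4i^2/n+2t$. So by \eqref{prob},
\[
\Sigma\le e^{-um}\Big(\sum_{i\le n/2}\frac{\omega_2^i}{i!}e^{4i^2/n}\Big)\,z^{-w}\exp\Big(\sum_{v\ge3}\omega_v(e^2z)^v\Big).
\]
In the sum over $i$, each term with $i>50\omega_2$ is at most $(e^3\omega_2/i)^i\le2^{-i}$. The remaining terms sum to at most $\exp(\omega_2+10^4\omega_2^2/n)$. Using \eqref{omega2} and \eqref{omega3}, we obtain
\[
\Sigma\le2z^{-w}\exp\big(\Delta R^{-1}n^{o(1)}\big)\le2(e/z)^w=o(1).
\]
This proves \eqref{round}. If $k\ge3$, then $w=2$, so $T\notin\mathcal B$ means that $T=\emptyset$, and we are done.

Now let $k=2$, and put $D=\lceil7/\gamma\rceil$. We claim that, with high probability, every connected subgraph of $S\cap G$ of order $v\le w$ has at most $(D+1)v$ edges. This is trivial if $w=2$. Otherwise $epw\le n^{-\gamma/3}$. Choosing a spanning tree and $Dv$ further edges, we see that the claim fails with probability at most
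\[
\sum_{2\le v\le w}n(2e\Delta p)^{v-1}\binom{v^2}{Dv}p^{Dv}\le n\sum_{v\ge2}n^{o(v)-\gamma Dv/3}=o(1).
\]

Let $\mathcal E$ be the event that the claim holds and $T\notin\mathcal B$. With high probability, $G$ satisfies $\P[\mathcal E\mid G]\ge1/2$; fix such a $G$. On $\mathcal E$, each component $A_i$ of a set $A\subset T$ has at most $4D(v(A_i)-1)$ edges. Since $T\subset S$ and $S$ is independent of $G$, it follows from \eqref{graphprob} that every nonempty $A$ satisfies
\[
\P[A\subset T\mid G,\mathcal E]\le(30/R)^{|A|/(4D)}.
\]
So, given $G$ and $\mathcal E$, the set $T$ is $n^{\Omega(1)}$-spread. By Theorem \ref{spread}, with high probability $W$ contains $S'\cap G$ for some copy $S'$ of $H$. This copy is disjoint from $G\setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $R=n/\Delta$. If $L\le\sqrt{\log n}$, we apply Proposition \ref{prop}, noting that $\rho(H)\le\Delta/2$. Suppose that $L>\sqrt{\log n}$. A subgraph of $H$ of order $v$ has at most $\min\{\binom v2,v\Delta/2\}\le(v-1)(\Delta+1)/2$ edges. So by \eqref{graphprob}, $S$ is $\kappa$-spread with
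\[
\kappa=(R/15)^{2/(\Delta+1)}\ge e^{(1+\epsilon/3)L}.
\]
Then $(1-p)\kappa/\log N\to\infty$, and Theorem \ref{spread} gives a copy of $H$ in the complement of $G$.

For the last assertion, let $H$ consist of $t=\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$, and some isolated vertices. The number of copies of $H$ on $[n]$ is at most $\binom n{\Delta+1}^t/t!\le(CR)^{\Delta t}$. Each is disjoint from $G$ with probability $e^{-Lt\Delta(\Delta+1)/2}\le R^{-(1+\epsilon/2)\Delta t}$, so with high probability none is.
\end{proof}

\section{Packing random hypergraphs}\label{randomsec}

We can now deal with all pairs of densities.

\begin{proof}[Proof of Theorem \ref{whole}]
Write $\rho=\rho(G_2)$ and $d=qN/n$. With high probability $|G_2|=(1+o(1))qN$, and so $\rho\ge(1-o(1))d$.

We start with the second implication. Condition on $G_2$, and suppose that $\rho L\ge(1+\epsilon)\log n$. Take a subhypergraph of $G_2$ with $v$ vertices and $\rho v$ edges. The expected number of its embeddings in the complement of $G_1$ is at most $n^ve^{-L\rho v}\le n^{-\epsilon}$, as required. Suppose instead that $L\ge(1+\epsilon)\log(1/q)$. If $q\le1/2$, then $1-p\le2^{-\epsilon}q$, and with high probability $|G_1|+|G_2|>N$. If $q>1/2$, then with high probability $\rho L=\Omega(n)$, and the previous argument applies.

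For the first implication, we may assume that $L\le(1-\epsilon)\log(1/q)$ and $dL\le(1-\epsilon/2)\log n$, as otherwise its hypothesis fails with high probability. In particular, $q=o(1)$. By passing to subsequences, we may treat three ranges of $p$ separately.

If $p\le1/2$, condition on the numbers of edges. With high probability, \eqref{mu} gives $\log(n!/\mu)=(1+o(1))qNL$, and so $\mu\to\infty$. Since $p_k>1/2$, Theorem \ref{poisson} provides a packing.

If $p>1/2$, then $d=O(\log n)$, so with high probability $G_2$ has maximal degree at most $\Delta=\log^2n$. Put $v_1=\lceil4/\epsilon\rceil$. By Markov's inequality, with high probability each connected $A$ with $v(A)\le v_1$ has at most $n^{v(A)}q^{|A|}\log n$ embeddings in $G_2$, since there are only boundedly many isomorphism types. Condition on a hypergraph $H=G_2$ with these two properties and with $\rho L\le(1-\epsilon)\log n$. If $L\le\sqrt{\log n}$, then Proposition \ref{prop} provides a packing.

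Finally, suppose that $L>\sqrt{\log n}$. We claim that every connected $A$, of order $v$ say, satisfies
\[
e^v\emb(A)/n^v\le e^{-(1+\epsilon/2)L|A|}.
\]
For $v\le v_1$, this holds because $q\le e^{-(1+\epsilon)L}$ and $e^{\epsilon L/2}/\log n\to\infty$. For $v>v_1$, we may assume that $|A|\le\rho v$. By \eqref{embed}, the left side is then at most
\[
n^{1-v+o(v)}\le n^{-(1-\epsilon/2)v}\le e^{-(1+\epsilon/2)L\rho v},
\]
which proves the claim. By \eqref{prob}, a random copy of $H$ is $e^{(1+\epsilon/2)L}$-spread. So Theorem \ref{spread}, with $\theta=1-p=e^{-L}$, gives a copy of $H$ in the complement of $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d=qN/n\sim qn^{k-1}/k!$, and note that $L=o(\log n)$. In the second case of the theorem, $dL\ge(1+\epsilon/2)\log n$. So $d\to\infty$ and $\rho(G_2)\ge(1-o(1))d$ with high probability, and Theorem \ref{whole} applies.

In the first case, we increase $q$, and also $p$ once $q$ reaches it, until $dL=(1-\epsilon/2)\log n$. This can only make packing harder. We then have $q\le n^{-1/2+o(1)}$ and still $L=o(\log n)$, so $d\to\infty$ and $L=o(\log(1/q))$. By Theorem \ref{whole}, it remains to check that $\rho(G_2)\le(1+\eta)d$ with high probability, for each fixed $\eta\in(0,1)$.

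The number of edges in a set of $v$ vertices is binomial, with mean at most $dv^2/n$. The probability that some set of $v\le n/10$ vertices spans at least $dv$ edges is therefore at most
\[
\sum_{v\le n/10}(en/v)^v(ev/n)^{dv}=o(1).
\]
By Chernoff's inequality, the probability that some set of $v>n/10$ vertices spans more than $(1+\eta)dv$ edges is at most $2^ne^{-\eta^2dn/30}=o(1)$.
\end{proof}

\section{Packing a hypergraph with itself}\label{selfsec}

To pack $G$ with itself we shall use involutions. There are only about $\sqrt{n!}$ of these, but each imposes only about half as many constraints as a typical permutation.

\begin{proof}[Proof of Theorem \ref{self}]
By monotonicity, we may assume that $p=(1\pm\epsilon)\sqrt{k!\log n/n^{k-1}}$, so that $p^2N\sim(1\pm\epsilon)^2n\log n$.

Take the plus sign first. A permutation $\pi$ is a packing if and only if no orbit of $\pi$ on $\Omega$ contains $e$ with $e,\pi e\in G$. Different orbits are independent. An orbit of size $i$ satisfies the condition with probability at most $e^{-p^2}$ if $i\le2$, and at most $e^{-(1-p)ip^2}$ if $i\ge3$, by Janson's inequality. So if $\pi^2$ has $xn$ fixed points, \eqref{fix} shows that $\pi$ is a packing with probability at most
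\[
\exp\big(-(1-p)p^2(N-f(\pi^2)/2)\big)\le\exp\big(-(1+\epsilon)(1-x/2)n\log n\big).
\]
There are at most $4^nn^{(1-x/2)n}$ such permutations. Summing over $x$, we see that the expected number of packings is $o(1)$.

Now take the minus sign. Let $h=\lfloor n/2\rfloor$, and let $\pi$ be the involution given by a uniformly random perfect matching of $[2h]$; it fixes $n$ if $n$ is odd. Put $\beta=p/(1-p)$. For $A\subset\Omega$, let
\[
\xi_A=\prod_{e\in A}\frac{\mathbf 1[e\in G]-p}{\sqrt{p(1-p)}},
\]
and note that these random variables are orthonormal. Define
\[
Y_\pi=\prod_O\big(1-\beta^{|O|/2}\xi_O\big)=\sum_{A:\,\pi A=A}\pm\beta^{|A|/2}\xi_A,
\]
where $O$ runs over the orbits of $\pi$ on $\Omega$. If $\pi$ is not a packing, then some orbit lies in $G$, and $Y_\pi=0$. So it is enough to show that the average $Y$ of $Y_\pi$ over $\pi$ is nonzero with high probability. We have $\E Y=1$ and
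\begin{equation}\label{var}
\Var Y\le\sum_{A\ne\emptyset}\beta^{|A|}\,\P[\pi A=A]^2.
\end{equation}
We shall show that this sum is $o(1)$.

Let $j_0=\sqrt n/\log n$, and consider first the sets $A$ of size $j\le j_0$. Let $V$ be the set of vertices of $A$ that lie in $[2h]$, so that $v=|V|\le kj$. If $\pi A=A$, then $v$ is even and $\pi V=V$, which has probability $\binom h{v/2}/\binom{2h}v\le\binom{2h}v^{-1/2}$. Each $V$ arises from at most $(Cj^{k-1})^j$ sets $A$. So these sets contribute at most
\[
\sum_{j\le j_0}kj(C\beta j^{k-1})^j\le\sum_{j\ge1}kj\big(C/\sqrt{\log n}\big)^j=o(1).
\]

For the larger sets, put $\tau=(1+\epsilon)\beta$, so that $\tau^2N\le(1-\epsilon^2)n\log n$ for large $n$. Let $\pi'$ be an independent copy of $\pi$, and let $n_i$ be the number of orbits of size $i$ of the group $\langle\pi,\pi'\rangle$ on $\Omega$. The sets with $|A|>j_0$ contribute to \eqref{var} at most
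\[
(1+\epsilon)^{-j_0}\sum_A\tau^{|A|}\,\P[\pi A=\pi'A=A]\le(1+\epsilon)^{-j_0}\,\E\exp\Big(\sum_in_i\tau^i\Big).
\]
It therefore suffices to show that the last expectation is $e^{O(\log^2n)}$.

Suppose that the two matchings have $r$ pairs in common. A $k$-set fixed by $\pi$ consists of $\lfloor k/2\rfloor$ pairs of $\pi$, together with the vertex $n$ if $k$ is odd. In particular, $f(\pi)\le n^{k/2}$. We take the orbit sizes in turn.
\begin{itemize}
\item A $k$-set fixed by both involutions contains either a common pair, or two pairs of $\pi$ joined by a pair of $\pi'$. So $n_1\le(r+1)n^{k/2-1}$, and $n_1\tau\le r+1$.
\item An orbit of size $2$ either contains a $k$-set fixed by $\pi$ or $\pi'$, or consists of two $k$-sets fixed by $\pi\pi'$. As $\pi\pi'$ has at most $2r+1$ fixed points, \eqref{fix} gives $n_2\le2r^2N/n^2+O(N/n)$. Since $(t/n)\log n\le\log t$ for $2\le t\le n$, it follows that
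\[
n_2\tau^2\le(1-\epsilon^2)r\log(2r)+O(\log n),
\]
where the first term is read as $0$ if $r=0$.
\item An orbit of size $3$ contains a $k$-set fixed by $\pi$, so $n_3\tau^3=O(\log n)$.
\item The larger orbits contribute at most $N\tau^4=O(\log^2n)$.
\end{itemize}
The probability of having $r$ common pairs is at most $\binom hr\prod_{i<r}(2h-1-2i)^{-1}\le1/r!$. Hence
\[
\E\exp\Big(\sum_in_i\tau^i\Big)\le e^{O(\log^2n)}\sum_{r\ge0}\frac{e^r(2r)^{(1-\epsilon^2)r}}{r!}=e^{O(\log^2n)}.
\]
Thus $\Var Y=o(1)$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Conclusion}\label{conclusion}

Several natural problems remain.

\begin{itemize}
\item When $p>p_k$, Theorem \ref{whole} locates the threshold only to first order. The proof of Theorem \ref{poisson} suggests that packings then come in large clusters, generated by permuting vertices of low degree. Where exactly is the critical window, and what happens at $p=p_k$?
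\item Does Theorem \ref{fixed} hold for all $\Delta=o(n)$? What is the corresponding statement for hypergraphs of large maximal degree?
\item Our proofs give no efficient way to find a packing. Can one be found in polynomial time at all densities below the threshold?
\end{itemize}

\end{document}
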